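\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\reg}{\mathrm{reg}}
\renewcommand{\phi}{\varphi}

\title{Matsushita's conjecture by averaging the symplectic form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of Bakker's theorem, conjectured by Matsushita, that the period map of a Lagrangian fibration of a primitive symplectic variety is constant or generically finite. If it were neither, averaging the symplectic form over isomorphisms between the fibers would produce a second holomorphic two-form.
\end{abstract}

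\maketitle

Let $X$ be an irreducible hyperk\"ahler manifold of dimension $2n$. Thus $X$ is compact, K\"ahler and simply connected, and its holomorphic two-forms are the multiples of one symplectic form $\sigma$. Let $f:X\to B$ be a Lagrangian fibration, meaning a holomorphic map onto a normal compact analytic variety with smooth, connected, Lagrangian general fiber. Over a smooth dense Zariski open set $B^\circ\subset B$ the map $f$ is a smooth family of abelian varieties, with a period map $\phi:B^\circ\to S$ to a moduli space of polarized abelian varieties. One calls $f$ \emph{isotrivial} when $\phi$ is constant, and \emph{of maximal variation} when $\phi$ is generically finite.

The purpose of this note is to give a simpler proof of the following result.

\begin{thm}[Bakker \cite{Bakker}]\label{main}
A Lagrangian fibration $f:X\to B$ of an irreducible hyperk\"ahler manifold, or of any primitive symplectic variety, is isotrivial or of maximal variation.
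\end{thm}

The definitions in the singular case are recalled below. Neither $X$ nor $B$ is assumed projective, and $f$ need not have a section.

Matsushita's conjecture was first proven by van Geemen and Voisin \cite{vGV} for projective $X$ whose transcendental lattice has rank at least five and the largest possible Mumford--Tate group. They restrict $\sigma$ to the part of $X$ lying over a fiber of $\phi$ and relate the resulting Hodge structures to the Kuga--Satake variety. Bakker obtained the general case by carrying out the restriction in families. His proof uses variations of mixed Hodge structures, Deligne's description of polarizable complex variations, and Voisin's theorem \cite{Voisin} that the weight one real variation of $f$ is irreducible. The last of these rests on the global invariant cycle theorem and on Matsushita's computation of the restriction of $H^2(X)$ to a fiber. Subsequent work on the monodromy of $f$ \cite{Varvak1,Varvak2} takes Theorem \ref{main} as an input.

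We keep from \cite{vGV} the idea of identifying the fibers of $f$ along a fiber of $\phi$, but need none of the results just listed. Instead we pull $\sigma$ back by these identifications and take the average. If $\phi$ has positive-dimensional fibers the average is degenerate, and if $\phi$ is nonconstant it is nonzero. As every two-form on $X$ is a multiple of $\sigma$, the two cannot happen together. Apart from resolution of singularities, the global input needed to form the average is the K\"ahler substitute for the projectivity of the Hilbert scheme. Recall that the Douady space of $Y$ parametrizes the compact analytic subspaces of $Y$.

\begin{thm}[Fujiki \cite{Fujiki78,Fujiki84}, Varouchas \cite{Varouchas}]\label{compact}
Let $Y$ be a compact K\"ahler manifold. Let $D$ be an irreducible component of the reduced Douady space of $Y$, or an analytic variety which is a holomorphic image of $Y$. Then $D$ is compact and bimeromorphic to a compact K\"ahler manifold.
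\end{thm}

By resolution of indeterminacy, any compact bimeromorphic model of such a $D$ has a modification which is a K\"ahler manifold.

We next recall the local structure of $f$. Let $r$ be the generic rank of $\phi$ and put $k=n-r$. Then $f$ is isotrivial exactly when $r=0$, and of maximal variation exactly when $k=0$.\footnote{Generic rank $n$ is equivalent to generic finiteness because $\phi$ extends to a meromorphic map from $B$ to the Baily--Borel compactification of $S$ \cite{Borel}. This fact serves only to restate the theorem in terms of rank.} After removing a proper analytic subset from $B^\circ$, we may assume that the local lifts of $\phi$ to the period domain have constant rank $r$.

Over a small neighborhood $U$ of any point of $B^\circ$ we have action-angle coordinates (see \cite{DM} or \cite[\S3]{Freed}). That is, flowing a Lagrangian section along the Hamiltonian vector fields of functions on $U$ identifies $X_U=f^{-1}(U)$ symplectically with $T^*U/\Lambda$, where the lattice $\Lambda$ has a basis of $2n$ closed holomorphic one-forms. We may take the first $n$ of them to be the differentials of coordinates $z_1,\dots,z_n$ on $U$, and write the others as $\sum_j Z_{ij}\,dz_j$. In the corresponding fiber coordinates $y=(y_1,\dots,y_n)$ we get
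\begin{equation}\label{coords}
X_b=\C^n/\Lambda_b,\qquad \Lambda_b=\Z^n+\Z^nZ(b),\qquad \sigma=\sum_j dy_j\wedge dz_j .
\end{equation}
The period matrix $Z$ represents a local lift of $\phi$, so it has constant rank $r$ as a map from $U$ to the space of matrices. We choose $U$ so that $Z:U\to M$ is a submersion with connected $k$-dimensional fibers onto an $r$-dimensional manifold $M$ of matrices. For $w\in\C^n$ we write $w\cdot dz=\sum_j w_j\,dz_j$.

The following lemma is a form of the classical linearity of the fibers of a Gauss map. The symmetry behind it is the cubic condition of Donagi and Markman \cite{DM}.

\begin{lemma}\label{linear}
Suppose $r>0$, and let $F$ be a fiber of $Z:U\to M$. Then $w\cdot dz$ restricts to zero on $F$ for some nonzero $w\in\C^n$.
\end{lemma}

\begin{proof}
View tangent vectors to $U$ as column vectors in the coordinates $z$. As the forms $\sum_j Z_{ij}\,dz_j$ are closed, we have $dZ(e)\,v=dZ(v)\,e$ for any two tangent vectors $e,v$ at the same point. Fix a nonzero matrix $A$ tangent to $M$ at the point $Z(F)$. At each point of $F$ we can write $A=dZ(e)$ for some $e$, and so $Av=dZ(v)\,e=0$ for all $v$ tangent to $F$. Take $w$ to be a nonzero row of $A$.
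\end{proof}

Singularities play no role in the argument. A \emph{primitive symplectic variety} \cite{BL} is a normal compact K\"ahler variety $X$ with $H^1(X,\cO_X)=0$ such that $H^0(X^\reg,\Omega^2)$ is spanned by a symplectic form $\sigma$ which extends holomorphically to a resolution.\footnote{In \cite{Bakker} the extension property is replaced by rationality of the singularities, which implies it by \cite{KS}.} Lagrangian fibrations and their period maps are defined as before. By Theorem \ref{compact} we may replace $B$ with a modification which is a K\"ahler manifold, and then replace $X$ with a K\"ahler resolution mapping to it. After shrinking $B^\circ$, this changes nothing over $B^\circ$, and it creates no new holomorphic two-forms. From now on, therefore, \emph{$X$ and $B$ are compact K\"ahler manifolds, $H^0(X,\Omega^2_X)=\C\sigma$, and $\sigma$ is only assumed to be nondegenerate over $B^\circ$.}

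\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $r>0$ and $k>0$. Fix $U$ as above and set
\[
I_U=\{(b,b',a)\;:\; b,b'\in U,\ Z(b)=Z(b'),\ a\in \C^n/\Lambda_b\}.
\]
This is a connected manifold of dimension $2n+k$. We regard $g=(b,b',a)$ as the isomorphism $X_b\to X_{b'}$ given by $y\mapsto y+a$. The source and target maps $s(g)=b$ and $t(g)=b'$ are submersions $I_U\to U$. We begin by extending this family of isomorphisms to a compact one, using graphs as Fujiki \cite{FujikiAut} and Lieberman \cite{Lieberman} did for automorphism groups.

\begin{lemma}\label{isom}
A dense open subset $I'\subset I_U$ embeds as an open subset (not necessarily dense) of a connected compact K\"ahler manifold $I$ such that:
\begin{enumerate}
\item $s$ and $t$ extend to holomorphic maps $I\to B$, and $s$ has connected fibers;
\item the evaluation $(g,x)\mapsto g(x)$ extends to a meromorphic map $q:\Gamma\dashrightarrow X$, where $\Gamma\subset I\times X$ is the closure of $\{(g,x): s(g)=f(x)\in B^\circ\}$.
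\end{enumerate}
\end{lemma}

\begin{proof}
Taking graphs identifies $I_U$ with an open subset of the reduced Douady space of $X\times X$. Indeed, a small deformation of one of these graphs is a compact connected submanifold of $X_U\times X_U$. It lies in a single $X_b\times X_{b'}$ by the maximum principle, and it is again the graph of an isomorphism. By continuity this isomorphism matches the chosen bases of $\Lambda_b$ and $\Lambda_{b'}$, so it has the form $y\mapsto y+a$ and $Z(b)=Z(b')$. The parameters $b,b',a$ depend holomorphically on the deformation.

This applies to every choice of $U$. In particular the identity maps of the $X_b$, for $b\in B^\circ$, form a connected family of smooth points of the reduced Douady space. They lie on a single irreducible component $D$, which contains every $I_U$ and is compact by Theorem \ref{compact}. The universal family $G\subset D\times X\times X$ is irreducible, being flat over $D$ with smooth connected general fiber.

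Recall that a surjective map of irreducible compact varieties is bimeromorphic if it is bijective over some nonempty open set. The image of $G$ in $D\times B\times B$ coincides over each $I_U$ with the graph of $(s,t)$, so it is the graph of a meromorphic map $D\dashrightarrow B\times B$. Resolve this map and the singularities of $D$ without changing the sets $I_U$. The identity maps give a section of $s$ over $B^\circ$, so the finite part of the Stein factorization of $s$ has degree one, and $s$ has connected fibers. A further modification, which preserves this property, gives a K\"ahler manifold $I$. Let $I'$ be the part of $I_U$ over which it is an isomorphism. This proves (1).

For (2), the strict transform of $G$ in $I\times X\times X$ projects onto $\Gamma$, and over $I'$ it is the graph of the evaluation map. It is therefore the graph of a meromorphic map $\Gamma\dashrightarrow X$.
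\end{proof}

Choose K\"ahler forms $\eta$ on $B$ and $\kappa$ on $I$, and let $p:\Gamma\to X$ be the projection. We use the same names for maps and forms on $I$ and for their pullbacks to $\Gamma$. Define
\[
\mu=t^*\eta^k\wedge\kappa^n,\qquad\qquad \tau=p_*(q^*\sigma\wedge\mu),
\]
where the pushforward is taken on a resolution of $\Gamma$ on which $q$ is holomorphic. The map $p$ has relative dimension $n+k$, and $\mu$ is closed of type $(n+k,n+k)$. Hence $\tau$ is a closed current of type $(2,0)$, and so it is a holomorphic two-form on all of $X$. We will see at a single point that it is not a multiple of $\sigma$.

Choose a regular value $b$ of $s:I\to B$ in the open set $s(I')\subset U$, and a point $x\in X_b$. Then $P=p^{-1}(x)\cong s^{-1}(b)$ is a compact connected manifold of dimension $n+k$, and $P'=P\cap I'$ is a nonempty open subset. The map $t$ sends $P'$ submersively to the fiber $F$ of $Z$ through $b$. Over a neighborhood of $x$ the space $\Gamma$ is smooth, $p$ is a submersion, and $q^*\sigma$ is holomorphic by Hartogs' theorem, so $\tau$ is given there by ordinary integration along the fibers.

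A vertical vector $w\in T_xX_b=\C^n$ lifts to the vector field $(0,w)$ along $P$, whose contraction with $\mu$ is zero. Let $\alpha_w$ be its contraction with $q^*\sigma$, a holomorphic section of $\Omega^1_\Gamma|_P$. For any $u\in T_xX$ and any $C^\infty$ lift $\tilde u$ of $u$ to the holomorphic tangent bundle $T_\Gamma|_P$, we then have
\begin{equation}\label{integral}
\tau(w,u)=\int_P\iota_{\tilde u}(\alpha_w\wedge\mu).
\end{equation}
Over $I'$ the map $q$ is $y\mapsto y+a$, so \eqref{coords} gives
\begin{equation}\label{alpha}
\alpha_w=t^*(w\cdot dz)\qquad\text{as sections of }\Omega^1_\Gamma|_{P'}.
\end{equation}

First we use $k>0$ to show that $\tau$ is not a nonzero multiple of $\sigma$. Choose $u\in T_xX$ such that $df(u)$ is nonzero and tangent to $F$, and choose a vertical $w$ with $\sigma(w,u)\neq0$, as we may by \eqref{coords}. Consider the holomorphic subbundle $E=dp^{-1}(\C u)\subset T_\Gamma|_P$, which is spanned by $T_P$ and $\tilde u$, and the map
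\[
(\alpha_w,dt):E\longrightarrow \cO_P\oplus t^*T_B .
\]
Near $P'$ we have $Z\circ t=Z\circ s=Z\circ f\circ p$, so on $P'$ the image $dt(E)$ lies in the rank $k$ bundle $t^*T_F$. By \eqref{alpha}, $\alpha_w$ factors through $dt$ there. Thus $(\alpha_w,dt)$ has rank at most $k$ on $P'$, and hence on all of the connected manifold $P$. At each point, $\alpha_w\wedge t^*\eta^k$ is the pullback under this map of a form of type $(k+1,k)$, so it vanishes on $E$. The integrand in \eqref{integral} is therefore zero. We conclude that $\tau(w,u)=0$, whereas $\sigma(w,u)\ne0$.

Now we use $r>0$ to show that $\tau\neq0$. This time take $w$ as in Lemma \ref{linear}. By \eqref{alpha}, $\alpha_w$ vanishes on $T_P$ over $P'$, and hence over all of $P$. It is thus a holomorphic section of the conormal bundle of $P$ in $\Gamma$, which is the trivial bundle $T_x^*X\otimes\cO_P$. As $P$ is compact and connected, this section is constant: $\alpha_w=p^*\xi$ for some $\xi\in T_x^*X$. We have $\xi\neq0$ by \eqref{alpha}, since $t:\Gamma\to B$ is a submersion along $P'$. Now \eqref{integral} reads
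\[
\tau(w,u)=\xi(u)\int_P\mu\qquad\text{for all }u\in T_xX .
\]
The form $\mu|_P$ is nonnegative, and it is positive on $P'$, where $t|_P$ has rank $k$. So $\tau\neq0$.

Hence $\tau\notin\C\sigma$, contradicting $H^0(X,\Omega^2_X)=\C\sigma$.
\end{proof}

\begin{eg}
To see what the average does, let $X_1\to\mathbb{P}^1$ be a nonisotrivial elliptic K3 surface, and let $X_2=C\times C\to C$ be a projection, with $C$ an elliptic curve. The product fibration on $X=X_1\times X_2$ is Lagrangian for the sum $\sigma=\sigma_1+\sigma_2$ of the symplectic forms, and has $r=k=1$. One can take $I$ to be a product. For product K\"ahler forms, $\tau$ is then a nonzero multiple of $\sigma_1$: averaging removes the isotrivial factor and keeps the other one.
\end{eg}

The uniqueness of $\sigma$ entered only in the last line of the proof. We have therefore also shown the following, in which the canonical bundle of $X$ need not be trivial.

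\begin{cor}
Let $f:X\to B$ be a surjective holomorphic map of connected compact K\"ahler manifolds and $\sigma$ a holomorphic two-form on $X$. Suppose that over a dense Zariski open subset of $B$ the form $\sigma$ is symplectic and $f$ is a smooth family of Lagrangian complex tori. If the generic rank of the period map is neither $0$ nor $\dim B$, then $h^{2,0}(X)\geq2$.
\end{cor}

\begin{thebibliography}{99}

\bibitem{Bakker}
B.~Bakker, \emph{A short proof of a conjecture of Matsushita}, arXiv:2209.00604.

\bibitem{BL}
B.~Bakker and C.~Lehn, \emph{The global moduli theory of symplectic varieties}, J. Reine Angew. Math. \textbf{790} (2022), 223--265.

\bibitem{Borel}
A.~Borel, \emph{Some metric properties of arithmetic quotients of symmetric spaces and an extension theorem}, J. Differential Geom. \textbf{6} (1972), 543--560.

\bibitem{DM}
R.~Donagi and E.~Markman, \emph{Spectral covers, algebraically completely integrable, Hamiltonian systems, and moduli of bundles}, in: Integrable systems and quantum groups, Lecture Notes in Math. \textbf{1620}, Springer, 1996, 1--119.

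\bibitem{Freed}
D.~S.~Freed, \emph{Special K\"ahler manifolds}, Comm. Math. Phys. \textbf{203} (1999), 31--52.

\bibitem{Fujiki78}
A.~Fujiki, \emph{Closedness of the Douady spaces of compact K\"ahler spaces}, Publ. Res. Inst. Math. Sci. \textbf{14} (1978), 1--52.

\bibitem{FujikiAut}
A.~Fujiki, \emph{On automorphism groups of compact K\"ahler manifolds}, Invent. Math. \textbf{44} (1978), 225--258.

\bibitem{Fujiki84}
A.~Fujiki, \emph{On the Douady space of a compact complex space in the category $\mathcal{C}$, II}, Publ. Res. Inst. Math. Sci. \textbf{20} (1984), 461--489.

\bibitem{vGV}
B.~van Geemen and C.~Voisin, \emph{On a conjecture of Matsushita}, Int. Math. Res. Not. IMRN (2016), no.~10, 3111--3123.

\bibitem{KS}
S.~Kebekus and C.~Schnell, \emph{Extending holomorphic forms from the regular locus of a complex space to a resolution of singularities}, J. Amer. Math. Soc. \textbf{34} (2021), 315--368.

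\bibitem{Lieberman}
D.~Lieberman, \emph{Compactness of the Chow scheme: applications to automorphisms and deformations of K\"ahler manifolds}, in: Fonctions de plusieurs variables complexes III, Lecture Notes in Math. \textbf{670}, Springer, 1978, 140--186.

\bibitem{Varouchas}
J.~Varouchas, \emph{K\"ahler spaces and proper open morphisms}, Math. Ann. \textbf{283} (1989), 13--52.

\bibitem{Varvak1}
E.~Varvak, \emph{The monodromy of compact Lagrangian fibrations}, arXiv:2504.21740.

\bibitem{Varvak2}
E.~Varvak, \emph{The Mumford--Tate group of a very general Lagrangian fiber}, arXiv:2610.02481.

\bibitem{Voisin}
C.~Voisin, \emph{Torsion points of sections of Lagrangian torus fibrations and the Chow ring of hyper-K\"ahler manifolds}, in: Geometry of moduli, Abel Symp. \textbf{14}, Springer, 2018, 295--326.

\end{thebibliography}

\end{document}
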